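\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Static self-consistent potentials of the matrix Bogoliubov-de~Gennes systems without boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takahashi [Prog. Theor. Exp. Phys. \textbf{2016}, 043I01] proved that static self-consistent potentials of the $d\times d$ matrix Bogoliubov-de~Gennes system are reflectionless, assuming zero temperature and a uniform unitary background at both infinities. We remove the boundary condition and allow any temperature. We prove that every bounded self-consistent potential is reflectionless and finite-gap: its diagonal Green function is algebraic in the energy, with at most $2d(d+1)$ branch points. This number is attained at zero temperature for every $d$. We also show that, apart from zero modes, the gap equation for the filled Fermi sea is equivalent to a pair of matrix Riccati equations. For one component at positive temperature, we prove that the twisted kink crystals of Ba\c{s}ar and Dunne and their degenerations are the only bounded solutions.
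\end{abstract}

\section{Introduction}

In the mean-field theory of a one-dimensional superconductor, the order parameter $\Delta(x)$ is the potential of the Bogoliubov-de~Gennes (BdG) operator, and the gap equation reconstructs it from the eigenstates of that operator. The same nonlocal problem governs Peierls chains and the large-$N$ chiral Gross-Neveu model. Many exact solutions are known, and all of them are reflectionless. It is natural to ask whether there are others.

For uniform backgrounds this question was approached by inverse scattering \cite{DHN,Shei,TN1}. The reflectionless property was proved for one component in Ref.~\cite{TN2}, which left modulated backgrounds as a future problem. Takahashi \cite{T} proved it for the $d\times d$ matrix model of Ref.~\cite{T0} and determined the fillings of the bound states. His theorem assumes zero temperature and rapid convergence of $\Delta(x)$ to $m$ times a unitary matrix at both infinities.

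Solutions outside this class have been found by ansatz or by direct construction. Ba\c{s}ar and Dunne \cite{BD} assumed a form of the resolvent that reduces the one-component gap equation to the stationary nonlinear Schr\"odinger (NLS) equation, and obtained the twisted kink crystal; see also Ref.~\cite{BDT}. Arancibia \cite{Ar} constructed solitons on finite-gap backgrounds in the real Gross-Neveu model. Finite-gap extremals were found earlier in Peierls models built on scalar Schr\"odinger and lattice operators \cite{Be,BDK}.

In this paper we assume only that $\Delta$ is bounded, and we allow any temperature. There are then no scattering data. Instead, we show that the gap equation is exactly the condition for a certain sum of Green functions to be a Lax matrix. The Pauli principle confines the eigenvalues of this matrix, and this bounds the number of their branch points. The use of the diagonal Green function follows Refs.~\cite{Ei,FZ,BD}. Our Lax matrix is a spatial analog of the Gaudin-type Lax matrix for the dynamics of a homogeneous condensate \cite{YAKE}, and passing from a Lax matrix to its spectral curve is the classical method of finite-gap theory \cite{Kr}.

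The paper is organized as follows. Section~\ref{sec:spec} collects the spectral theory that replaces inverse scattering. Section~\ref{sec:gap} contains the main result, Theorem~\ref{th:main}, and recovers the theorem of Ref.~\cite{T} from a hypothesis at one infinity only. The next two sections make the classification explicit. In Sec.~\ref{sec:ric} we reduce the zero-temperature problem, for every $d$, to two Riccati equations. In Sec.~\ref{sec:nls} we show that the ansatz of Ref.~\cite{BD} misses no bounded solution at positive temperature. Section~\ref{sec:sum} is a summary. Appendix~\ref{app:res} proves a sign property needed in Sec.~\ref{sec:ric}, and Appendix~\ref{app:sharp} proves that our bound is optimal.

\section{Spectral theory without boundary conditions}\label{sec:spec}

\subsection{Matrix Zakharov-Shabat operator and its Green function}

Let $\Delta$ be a bounded measurable $d\times d$ matrix function on $\R$. Put $\sigma_3=\operatorname{diag}(I_d,-I_d)$, $e_\pm=(1\pm\sigma_3)/2$, and
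\begin{equation}
\cL=-i\sigma_3\partial_x+V,\qquad V=\begin{pmatrix}0&\Delta\\ \Delta^\dagger&0\end{pmatrix},\qquad A(x,z)=i\sigma_3(z-V).
\end{equation}
The equation $\cL\psi=z\psi$ reads $\psi'=A\psi$ and implies $(\psi^\dagger\sigma_3\psi)'=-2\Im z\,|\psi|^2$. We write $\C_\pm$ for the two half-planes and $K(z)=(1+|z|^2)/|\Im z|$.

A matrix function $X$ analytic in $\C_+$ is \emph{Herglotz} if $\Im X=(X-X^\dagger)/2i\ge0$. We use the standard facts \cite{GT}. Such a function is the Cauchy transform of a positive matrix measure, up to a constant and a linear term, and it is $O(K(z))$. The limit of $i\omega X(\lambda+i\omega)$ as $\omega\downarrow0$ is minus the mass at $\lambda$. If $X$ is invertible, $-X^{-1}$ is Herglotz.

We also use the Weyl theory of $\cL$ \cite{CG}. For nonreal $z$, the solutions square integrable at $+\infty$ and at $-\infty$ define complementary $d$-dimensional subspaces $E_s(x,z)$ and $E_u(x,z)$ of $\C^{2d}$, analytic in $z$. For $z\in\C_+$ the form $\sigma_3$ is positive on $E_s$ and negative on $E_u$; for $z\in\C_-$ the signs are reversed. Let $P$ be the projection onto $E_s$ along $E_u$. The average of the two one-sided diagonal limits of the kernel of $(\cL-z)^{-1}$ is
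\begin{equation}
G(x,z)=\tfrac i2\,g\sigma_3,\qquad g=2P-1 .
\end{equation}
It satisfies $G(\bar z)=G(z)^\dagger$ and $\Im G=\Im z\int|t-z|^{-2}d\rho_x(t)$, where $\rho_x$ is the spectral matrix measure of $\cL$. The measure $\rho_x$ determines the spectral type and multiplicity. Its atom at an eigenvalue is $\sum h(x)h(x)^\dagger$, summed over an orthonormal basis of eigenfunctions.

For $z\in\C_+$ we have $E_s=\{(u,\alpha u)\}$ with $\|\alpha\|<1$ and
\begin{equation}\label{eq:alpha}
\alpha'=-2iz\alpha+i\Delta^\dagger+i\alpha\Delta\alpha,\qquad
\alpha(x)=-i\int_x^\infty e^{2iz(x'-x)}(\Delta^\dagger+\alpha\Delta\alpha)\,dx' .
\end{equation}
Hence $\|\alpha\|\le\|\Delta\|_\infty/\Im z$, and the same argument applies to $E_u$. Together with the Herglotz representation, this gives, uniformly in $x$,
\begin{equation}\label{eq:Gest}
\|G(x,z)\|\le CK(z),\qquad \|G(x,i\omega)-\tfrac i2\sgn\omega\|\le \frac C{|\omega|},\qquad \int_0^1\|G(x,i\omega)+G(x,-i\omega)\|\,d\omega\le C .
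\end{equation}
The last bound uses $\int_0^1|t|(t^2+\omega^2)^{-1}d\omega\le\pi/2$.

\subsection{Lax matrices and reflectionless potentials}

A \emph{Lax matrix} at $z$ is a solution of
\begin{equation}\label{eq:lax}
X'=[A(x,z),X]
\end{equation}
that is bounded in $x$. Its characteristic polynomial is independent of $x$, and analytic functions of it are again Lax matrices. For nonreal $z$, the matrix $g$ is an example. If $\psi$ is a solution square integrable at one infinity, then so is $X\psi$. Therefore \emph{every Lax matrix at a nonreal $z$ preserves $E_s$ and $E_u$}, and so commutes with $g$.

We call $\Delta$ \emph{reflectionless} if $P(x,\lambda+i0)$ and $P(x,\lambda-i0)$ commute for almost every real $\lambda$. The solution space then splits into right-movers, left-movers and closed channels. For the scattering states of Ref.~\cite{T}, $\Im G$ is invertible, so the condition becomes $P(\lambda-i0)=1-P(\lambda+i0)$. This says that the Jost solutions behaving like $e^{ikx}$ at $+\infty$ and at $-\infty$ span the same space, that is, the reflection coefficient vanishes.

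\section{Gap equation}\label{sec:gap}

\subsection{Gap equation at arbitrary temperature}

A chemical potential $\mu$ is removed by $\Delta\to e^{-2i\mu x}\Delta$, so we set $\mu=0$. For $T>0$ let $\omega_n=(2n+1)\pi T$ and $d\tau=2T\sum_{n\in\mathbb Z}\delta(\omega-\omega_n)\,d\omega$. For $T=0$ let $d\tau=d\omega/\pi$. We write $\int_\Lambda$ for the integral over $|\omega|<\Lambda$, with $\omega$ and $-\omega$ paired. Then
\begin{equation}
F_\Lambda(z)=\int_\Lambda\frac{d\tau}{z-i\omega}\ \longrightarrow\ f(z)=\begin{cases}\tanh(z/2T)&(T>0),\\ \sgn\Re z&(T=0),\end{cases}
\end{equation}
and $|F_\Lambda|\le|f|$ on $\R$.

The states of energy $\lambda$ have the Fermi filling $\nu$ given by $1-2\nu=f(\lambda)$. We allow finitely many \emph{exceptional levels}. These are orthonormal bound states $h_j$, of energies $\lambda_j$, with arbitrary fillings $\nu_j\in[0,1]$. Put $\delta_j=1-2\nu_j-f(\lambda_j)$. Fix the zero-temperature gap $m>0$, so that the inverse coupling constant is $\ell_\Lambda=\pi^{-1}\log(2\Lambda/m)$. We call $\Delta$ \emph{self-consistent} if
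\begin{equation}\label{eq:gap}
\lim_{\Lambda\to\infty}\bigl(\Xi_\Lambda^{\rm off}-\ell_\Lambda V\bigr)=0,\qquad
\Xi_\Lambda=\int_\Lambda G(x,i\omega)\,d\tau+\sum_j\delta_jh_jh_j^\dagger ,
\end{equation}
as distributions in $x$. Here ``off'' denotes the off-diagonal blocks.

At $T=0$ this is the gap equation of Ref.~\cite{T} in Matsubara form. Indeed, $F_\Lambda(t)=\frac2\pi\arctan(\Lambda/t)$ is the average of the sharp cutoffs $\sgn(t)1_{|t|<\Lambda'}$ with probability density $2\Lambda/\pi(\Lambda^2+\Lambda'^2)$, and the average of $\ell_{\Lambda'}$ is $\ell_\Lambda$. For $\Delta=\pm\Delta^T$, Ref.~\cite{T} averages the gap equation over an antiunitary symmetry commuting with $\cL$. This only replaces the exceptional fillings by other admissible ones, so these cases are included.

\begin{theorem}\label{th:main}
Let $T\ge0$, and let $\Delta$ be bounded and self-consistent.
\begin{enumerate}
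\item[(a)] In each half-plane, $G(x,z)$ is an algebraic function of $z$. Its branch points belong to a set of at most $2d(d+1)$ points that is independent of $x$.
\item[(b)] $\Delta$ is reflectionless. The spectrum of $\cL$ consists of finitely many intervals of absolutely continuous spectrum and finitely many eigenvalues. The multiplicity of the former changes at no more than $2d(d+1)$ points.
\item[(c)] For every $d$ there is a solution at $T=0$ for which $G$ has exactly $2d(d+1)$ branch points.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are proved in this section, and part (c) in Appendix~\ref{app:sharp}.

\subsection{Lax matrix of a self-consistent potential}

For any bounded $\Delta$ and any fillings as above, define
\begin{equation}\label{eq:M}
M(x,z)=\lim_{\Lambda\to\infty}\Bigl[\ell_\Lambda+\int_\Lambda\frac{G(x,i\omega)}{z-i\omega}\,d\tau+\sum_j\frac{\delta_jh_jh_j^\dagger}{z-\lambda_j}\Bigr]\sigma_3 ,
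\end{equation}
where $\Re z\ne0$ if $T=0$. By (\ref{eq:Gest}), the limit is uniform in $x$ away from the poles. For real $z$, $M\sigma_3$ is Hermitian. For $\Delta=0$ we get $M=y_0\sigma_3$, where, with $\Psi$ the digamma function,
\begin{equation}\label{eq:y0}
\pi y_0(z)=\begin{cases}\log\frac{4\pi T}m+\frac12\Psi\bigl(\frac12+\frac{iz}{2\pi T}\bigr)+\frac12\Psi\bigl(\frac12-\frac{iz}{2\pi T}\bigr)&(T>0),\\[3pt] \frac12\log(4z^2/m^2)&(T=0).\end{cases}
\end{equation}

\begin{lemma}\label{lem}
\begin{enumerate}
\item[(i)] $\Delta$ is self-consistent if and only if $M$ is a Lax matrix, for one and then for all $z$.
\item[(ii)] $H=f(z)G-M\sigma_3$ extends analytically to $\C\setminus\R$. The functions $G\pm H$ are Herglotz, with measures $\rho_x\pm\xi_x$, where $\xi_x$ is $f\rho_x$ plus the atoms $\delta_jh_jh_j^\dagger$ at the points $\lambda_j$.
\item[(iii)] If $\Delta$ is self-consistent and $z$ is nonreal, every eigenvalue $\kappa$ of $-2iH\sigma_3g$ satisfies $|\Re\kappa|\le1$. In terms of the eigenvalues $y$ of $M$, we have $\kappa=f+2iy$ on $E_s$ and $\kappa=f-2iy$ on $E_u$.
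\item[(iv)] If $\Delta$ is self-consistent, the eigenvalues of $M$ are bounded near each $\lambda_j$ (with $\lambda_j\neq0$ if $T=0$).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrices $G(x,i\omega)\sigma_3$ and $h_jh_j^\dagger\sigma_3$ solve (\ref{eq:lax}) at $i\omega$ and at $\lambda_j$. A solution $X$ at $z_0$ satisfies $X'-[A(z),X]=-i(z-z_0)[\sigma_3,X]$. Also $[A,\sigma_3]=2iV$. Hence the expression $M_\Lambda$ under the limit in (\ref{eq:M}) satisfies
\[
M_\Lambda'-[A,M_\Lambda]=2i\bigl(\Xi_\Lambda^{\rm off}-\ell_\Lambda V\bigr).
\]
Now let $\Lambda\to\infty$.

(ii) Since $(G(z)-G(i\omega))/(z-i\omega)=\int(t-z)^{-1}(t-i\omega)^{-1}d\rho_x$, we have
\[
H=\lim_{\Lambda\to\infty}\Bigl[\int\frac{F_\Lambda(t)\,d\rho_x}{t-z}-\ell_\Lambda\Bigr]+\sum_j\frac{\delta_jh_jh_j^\dagger}{\lambda_j-z}.
\]
Dominated convergence applies to differences $H(z)-H(z')$ and to $\Im H$. It shows that $H$ is the Cauchy transform of $\xi_x$, up to a Hermitian constant. All fillings lie in $[0,1]$, so $-\rho_x\le\xi_x\le\rho_x$.

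(iii) $H\sigma_3$ is a Lax matrix, so we may take an eigenvector $\psi$ in $E_s$ or $E_u$. With $\phi=\sigma_3\psi$ we get $\phi^\dagger G\phi=\pm\frac i2\psi^\dagger\sigma_3\psi\ne0$ and $\phi^\dagger H\phi=\kappa\,\phi^\dagger G\phi$. By (ii), $|\Im\phi^\dagger H\phi|\le|\Im\phi^\dagger G\phi|$.

(iv) The eigenvalues do not depend on $x$. As $x\to\infty$, the polar part of $M$ at $\lambda_j$ tends to zero because $h_j\in H^1(\R)$, while the rest stays uniformly bounded near $\lambda_j$.
\end{proof}

\subsection{Counting branch points at positive temperature}\label{sec:pos}

Let $T>0$, and let $\Delta$ be self-consistent. Then $M$ is meromorphic in $\C$. We consider the distinct branches of its eigenvalues, and proceed in three steps.
\begin{enumerate}
\item[(I)] Describe the branches near $z=\infty$.
\item[(II)] Show that eigenvalues on $E_s$ and on $E_u$ must coincide many times.
\item[(III)] Subtract these coincidences from the zeros of the discriminant.
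\end{enumerate}

\emph{Step (I).} Let $\Omega$ be the set where $|z|\ge R_0$ and $|z-i\omega_n|\ge\pi T/2$ for all $n$, with $R_0$ a large multiple of $2\pi T$. It contains the circles $|z|=2\pi TN$ for large integers $N$. By (\ref{eq:Gest}) and (\ref{eq:y0}), on $\Omega$,
\begin{equation}\label{eq:Masym}
M=y_0\sigma_3+O\Bigl(\frac{\log|z|}{|z|}\Bigr),\qquad y_0=\frac1\pi\log|z|+O(1).
\end{equation}
So the eigenvalues form two clusters, near $y_0$ and $-y_0$. The Riesz projection $\hat P$ of the first cluster is $e_++o(1)$ and commutes with $P$. The rank of $\hat PP$ is constant on each of the connected sets $\Omega\cap\C_\pm$. Letting $\Im z\to\pm\infty$, we find $\hat P=P$ in $\C_+$ and $\hat P=1-P$ in $\C_-$. Hence $\hat P$ extends analytically to $|z|\ge R_0$.

At $i\omega_n$, the residue of $M$ is $iTg(i\omega_n)$ and that of $y_0$ is $iT\sgn\omega_n$. Therefore
\[
Y_+=(M-y_0)\hat P,\qquad Y_-=(M+y_0)(1-\hat P)
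\]
are also analytic in $|z|\ge R_0$. On the above circles $\hat P$ is bounded and $Y_\pm\to0$. By the maximum principle, all three are analytic at $\infty$, and $Y_\pm=O(1/z)$.

Thus there are $p$ distinct branches $y_0+O(1/z)$ and $q$ distinct branches $-y_0+O(1/z)$, with $p,q\le d$. For large real $z$, the form $\sigma_3$ is definite on the range and on the kernel of $\hat P$, and $\sigma_3M$ is Hermitian. So $M$ is diagonalizable with real eigenvalues on both ends of the real axis. This excludes fractional powers of $1/z$, so there is no branching at $\infty$.

\emph{Step (II).} In $\C_+$, let $y_a$ be the $p$ branches on $E_s$ and $y_b$ the $q$ branches on $E_u$. With $\kappa_{ab}=(\kappa_a+\kappa_b)/2$, Lemma~\ref{lem}(iii) gives
\begin{equation}
S(z):=\prod_{a,b}(y_a-y_b)=\prod_{a,b}i\bigl(f(z)-\kappa_{ab}(z)\bigr),\qquad |\Re\kappa_{ab}|\le1 .
\end{equation}
The $\kappa$'s are locally bounded in $\C_+$, because $H$ is analytic there. So $S$ has a pole of order $pq$ at each $i\omega_n$, $n\ge0$, and no other pole.

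We claim that $S$ has exactly $pq$ zeros in each strip $\omega_{k-1}<\Im z<\omega_k$, $k\ge1$. For $0\le t\le1$, consider
\[
\prod_{a,b}\Bigl(\sinh\frac z{2T}-\bigl[t\kappa_{ab}+(1-t)i\bigr]\cosh\frac z{2T}\Bigr).
\]
This is symmetric in the branches $a$ and in the branches $b$, so it is analytic in $\C_+$. On the edges of the strip, $f$ is either infinite or real with $|f|>1$, so no factor vanishes. For large $|\Re z|$ in the strip, $\Im f$ is small, while $\Im\kappa_{ab}$ is large and positive by (\ref{eq:Masym}). Again no factor vanishes. The number of zeros in the strip is therefore independent of $t$. At $t=0$ it is $pq$, since $f(z)=i$ has exactly one root there. The case $t=1$ proves the claim.

\emph{Step (III).} Let $D$ be the product of the squared differences of all $p+q$ branches. It is meromorphic in $\C$ and satisfies $D(\bar z)=\overline{D(z)}$. By Lemma~\ref{lem}(iv), it has no real pole. In $\C_+$ we have $D=D_sD_uS^2$, where $D_s$ and $D_u$ are the products within the two groups. These two factors are analytic, since $y_a-y_{a'}=(\kappa_a-\kappa_{a'})/2i$, and similarly for $y_b$.

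On a large circle $|z|=2\pi TN$, Step (I) gives $D=(2y_0)^{2pq}(1+o(1))D_\infty$. Here $\Re y_0>0$, and $D_\infty$ is analytic at $\infty$ with a zero there of order at least $p(p-1)+q(q-1)$. Hence the winding number of $D$ is at most $-p(p-1)-q(q-1)$.

In the upper half of this disk, $S$ has $pqN$ poles. It has no zero in $\Omega$, so the $pq(N-1)$ zeros in the first $N-1$ strips all lie in the half-disk. Thus $S^2$ and its mirror image contribute at least $-4pq$ to the winding number. Let $B$ be the number of real zeros of $D$ plus twice the number of zeros of $D_sD_u$ in $\C_+$, with multiplicity. Letting $N\to\infty$, we obtain
\begin{equation}\label{eq:count}
B\le4pq-p(p-1)-q(q-1)=2pq+p+q-(p-q)^2\le2d(d+1).
\end{equation}
A cycle of $e$ branches at a real point produces a zero of $D$ of order at least $e-1$. At a nonreal point a cycle stays within one group, and produces such a zero of $D_sD_u$. So the total ramification, $\sum(e-1)$ over all cycles, is at most $2d(d+1)$.

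\subsection{Counting branch points at zero temperature}\label{sec:zero}

Let $T=0$, and put $M_\pm=(\pm G-H)\sigma_3$, so that $M=M_\pm$ for $\pm\Re z>0$. By Lemma~\ref{lem}(ii), $M_+\sigma_3$ and $-M_-\sigma_3$ are Herglotz. Apart from the points $\lambda_j$, $M_+$ is analytic across the positive axis and $M_-$ across the negative axis. By (\ref{eq:Gest}),
\begin{equation}\label{eq:Mzero}
M_\pm(x,\lambda)=\pi^{-1}\log(2|\lambda|/m)\,\sigma_3+o(1)\qquad(\lambda\to\pm\infty).
\end{equation}

Now let $\Delta$ be self-consistent. By analytic continuation, $M_\pm$ are Lax matrices for all nonreal $z$, so they commute with $g$. Since $M_+-M_-=ig$ and $g^2=1$,
\begin{equation}\label{eq:W}
W:=e^{\pi M_+}=-e^{\pi M_-}.
\end{equation}
Hence \emph{$W$ is single-valued and analytic except at $0$ and the $\lambda_j$}.

By Lemma~\ref{lem}(iii), the eigenvalues of $M_+$ satisfy $0\le\Im y\le1$ on $E_s$ and $-1\le\Im y\le0$ on $E_u$. No branch is constant, by (\ref{eq:Mzero}), so the open mapping theorem makes these inequalities strict. The eigenvalues $w=e^{\pi y}$ of $W$ thus satisfy
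\begin{equation}\label{eq:wsign}
\Im w>0\ \text{ on }E_s,\qquad \Im w<0\ \text{ on }E_u\qquad(z\notin\R).
\end{equation}
For $z\in\C_+$, the function $\tr(e^{\pi M_+/2}P)$ is a sum of numbers $w^{1/2}$ in the first quadrant. Its square is therefore Herglotz, and it bounds each $|w|$ up to a factor $2$. The same argument applies to $w^{-1}$, to $E_u$ and to $\C_-$. Thus
\begin{equation}\label{eq:wbound}
|w|^{\pm1}\le CK(z).
\end{equation}
We also have $\|M_+\|\le CK$. Newton's interpolation formula for $e^{\pm\pi M_+}$ at the eigenvalues then gives $\|W^{\pm1}\|\le CK^{2d}$. So all singularities, including $\infty$, are poles,\footnote{At $0$, apply the maximum principle to $(z^2-r^2)^{2d}(z^2-16r^2)^{2d}W$ on $r\le|z|\le4r$, using $|z^2-r^2|=2r|\Im z|$ on $|z|=r$ and its analog on $|z|=4r$. This gives $\|W\|\le Cr^{-2d}$ on $|z|=2r$. The other real points are the same, and $K(1/z)=K(z)$.} and $W$ is rational. By (\ref{eq:Mzero}),
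\begin{equation}\label{eq:Winf}
W=\frac{2z}m\,e_++O(1),\qquad W^{-1}=\frac{2z}m\,e_-+O(1)\qquad(z\to\infty).
\end{equation}

Near $\infty$ there are therefore $p$ distinct branches $(2z/m)(1+O(1/z))$ and $q$ distinct branches $(m/2z)(1+O(1/z))$, with $p,q\le d$. As in Step (I), $W$ is diagonalizable with real eigenvalues for large real $z$, and there is no branching at $\infty$. Put $n=p+q$ and
\[
D=\prod_{a<b}\frac{(w_a-w_b)^2}{w_aw_b},
\]
where $a$ and $b$ now run over all $n$ branches. By Lemma~\ref{lem}(iv), this rational function has no pole in $\C\setminus\{0\}$. At $\infty$ it is $O(z^{2pq-p(p-1)-q(q-1)})$.

At $0$, the branch $w_a$ has some order $\eta_a$, and $|\eta_a|\le1$ by (\ref{eq:wbound}). The factor $(a,b)$ has order at least $-|\eta_a-\eta_b|\ge\eta_a\eta_b-1$. Moreover,
\[
\sum_{a<b}(\eta_a\eta_b-1)\ge-\frac{n^2}2+\frac12\sum_a(1-\eta_a^2).
\]
Consider a cycle of length $e$ at $0$, with order $\eta\in\mathbb Z/e$. We show that it improves the lower bound $-n^2/2$ by at least $e-1$. If $\eta$ is an integer, its branches have the same leading term. Each of its $e(e-1)/2$ internal factors then has order at least $2/e$, which gives the improvement. Otherwise $|\eta|\le1-1/e$. Each internal factor has order at least $0$ rather than $\eta^2-1$. Together with the last sum above, this gains $e^2(1-\eta^2)/2>e-1$.

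Hence $\operatorname{ord}_0D\ge r_0-n^2/2$, where $r_0$ is the ramification at $0$. The ramification at any other point is at most the order of $D$ there. The total ramification is thus at most
\begin{equation}
2pq-p(p-1)-q(q-1)+\frac{n^2}2=\frac{n^2}2+n-(p-q)^2\le2d(d+1).
\end{equation}

\subsection{Proof of the reflectionless and finite-gap properties}

Let $\Sigma$ be the Riemann surface, possibly disconnected, of the distinct eigenvalues of $M$ if $T>0$, or of $W$ if $T=0$. It is independent of $x$ and is compactified by $p+q$ unbranched points over $\infty$. Its total ramification is at most $2d(d+1)$. If it is connected with $2d$ sheets, its genus is therefore at most $d^2-d+1$.

The Riesz projections $\Pi_a(x,z)$ of the individual branches define a meromorphic matrix function on $\Sigma$. For $T=0$ this holds because $W$ is rational. For $T>0$ it holds over finite $z$ because $M$ is meromorphic, and over $\infty$ because $\hat P$ and $Y_\pm$ are analytic there.

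No branch occurs on both $E_s$ and $E_u$, by Step (I) or by (\ref{eq:wsign}). So in each half-plane $P$ is the sum of the $\Pi_a$ over a subset of the sheets. This proves Theorem~\ref{th:main}(a).

Except at finitely many real $\lambda$, both $P(\lambda+i0)$ and $P(\lambda-i0)$ are sums of the same commuting projections $\Pi_a(\lambda)$. Hence $\Delta$ is reflectionless. The measure of an algebraic Herglotz function has finitely many atoms, no singular continuous part, and a piecewise analytic density. Finally, the multiplicity is the rank of $P(\lambda+i0)-P(\lambda-i0)$. Near a real point where $\Sigma$ is unbranched, both subsets of sheets are fixed, so this rank does not change. This proves part (b). \qed

The theorem of Ref.~\cite{T} now follows under a weaker hypothesis.

\begin{corollary}
Let $T=0$, and let $\Delta$ be bounded and self-consistent. Suppose that $\Delta(x)\to m\Delta_-$ as $x\to-\infty$, at any rate, with $\Delta_-$ unitary. Then the continuous spectrum is $|\lambda|\ge m$, where $P(\lambda-i0)=1-P(\lambda+i0)$. The finitely many bound states have energies $m\cos\theta_j$, with $0<\theta_j<\pi$, and fillings $\theta_j/\pi$.
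\end{corollary}

\begin{proof}
As $x\to-\infty$, $G$ converges to the Green function $(z+V_-)/(2\sqrt{m^2-z^2})$ of the uniform potential $V_-$. For large $|\Im z|$ this follows from the integral equation in (\ref{eq:alpha}) and its analog for $E_u$. Vitali's theorem extends it to all nonreal $z$. In particular $\rho_x$ loses all its mass near $0$, so small $\omega$ contribute uniformly little to (\ref{eq:M}), and we may pass to the limit there. Write $2z/m=s+s^{-1}$ with $\Im s>0$ for nonreal $z$. For $z>m$, the integral in (\ref{eq:M}) gives
\[
M_+\to\frac{\operatorname{arccosh}(z/m)}{\pi\sqrt{z^2-m^2}}\,(z+V_-)\sigma_3 .
\]
So the eigenvalues of $W$ are $s^{\pm1}$. Since $W$ is diagonalizable for large real $z$, we get $W+W^{-1}=2z/m$ identically. By (\ref{eq:wsign}),
\[
G=\frac{i(W-z/m)\sigma_3}{s-s^{-1}},\qquad M_+\sigma_3=-\frac{2i}\pi(\log s)\,G .
\]
For $|\lambda|>m$, the first formula makes $G$ anti-Hermitian on the real axis. This gives $P(\lambda-i0)=1-P(\lambda+i0)$ and excludes eigenvalues. At $\pm m$ only half-integer powers occur, so there is no eigenvalue there either. In $(-m,m)$, $G$ is meromorphic and Hermitian. At an eigenvalue $m\cos\theta$, the masses in the second formula give $\sum2\nu\,hh^\dagger=(2\theta/\pi)\sum hh^\dagger$, summed over its bound states. Hence each filling is $\theta/\pi$.
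\end{proof}

In the antisymmetric case the filling here is the averaged one. This is the condition $\nu_{2j-1}+\nu_{2j}=2\theta/\pi$ of Ref.~\cite{T}.

\section{Zero-temperature solutions and matrix Riccati equations}\label{sec:ric}

For the filled Fermi sea, the rational matrix $W$ can be found explicitly, and the gap equation becomes local. Consider two $d\times d$ matrix functions satisfying
\begin{equation}\label{eq:ric}
ib'=m(c+bc^\dagger b),\qquad ic'=m(b+cb^\dagger c),\qquad \|b(0)\|\le1,\quad\|c(0)\|\le1,
\end{equation}
where $\|\cdot\|$ is the operator norm. For example, $c=i$ and $b=\tanh mx$ give the real kink.

\begin{theorem}\label{th:ric}
Let $T=0$, with all negative-energy states filled and all positive-energy states empty.
\begin{enumerate}
\item[(a)] Every solution of (\ref{eq:ric}) is global and satisfies $\|b\|,\|c\|\le1$. The potential $\Delta=mb$ is self-consistent, with a suitable filling of its zero modes if there are any.
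\item[(b)] Conversely, let $\Delta$ be bounded and self-consistent. If $d\ge2$, assume that $0$ is not an eigenvalue of $\cL$. Then $\Delta=mb$ for a solution of (\ref{eq:ric}). In particular $\|\Delta(x)\|\le m$.
\end{enumerate}
\end{theorem}

We rescale $x$ so that $m=2$, and put $A_0=A(x,0)$. For $W=ze_++W_0+W_1/z$, Eq.~(\ref{eq:lax}) reads
\begin{equation}\label{eq:three}
i[\sigma_3,W_0]+[A_0,e_+]=0,\qquad W_0'=i[\sigma_3,W_1]+[A_0,W_0],\qquad W_1'=[A_0,W_1].
\end{equation}

\subsection{From the Riccati equations to the gap equation}

Put $Z=1-b^\dagger b$ and $a=bc^\dagger+cb^\dagger$. Direct differentiation gives
\begin{equation}\label{eq:Z}
Z'=2ib^\dagger c\,Z-2iZ\,c^\dagger b,\qquad a'=0 .
\end{equation}
So $Z\ge0$ is preserved. By symmetry, so is $1-c^\dagger c\ge0$, and the solution is global. Define
\begin{equation}\label{eq:Wbc}
W=\begin{pmatrix}1&c\\0&1\end{pmatrix}\begin{pmatrix}z&-b\\b^\dagger&Z/z\end{pmatrix}\begin{pmatrix}1&0\\-c^\dagger&1\end{pmatrix},
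\end{equation}
that is,
\begin{equation}\label{eq:W01}
W_0=\begin{pmatrix}a&-b\\b^\dagger&0\end{pmatrix},\qquad W_1=\begin{pmatrix}c\\1\end{pmatrix}Z\begin{pmatrix}-c^\dagger&1\end{pmatrix}.
\end{equation}
The inverse of the middle factor is $\bigl(\begin{smallmatrix}(1-bb^\dagger)/z&b\\-b^\dagger&z\end{smallmatrix}\bigr)$, so (\ref{eq:Winf}) holds.

The first equation of (\ref{eq:three}) holds with $\Delta=2b$. The second says that $a'=0$ and $ib'=2(cZ+ab)$, which is the equation for $b$. The third follows from (\ref{eq:Z}) and $(\partial_x-A_0)\binom c1=-2i\binom c1b^\dagger c$. Hence $W$ is a Lax matrix. Moreover $W\sigma_3$ is Herglotz, since $W_0\sigma_3$ is Hermitian and $W_1\sigma_3\le0$.

We next locate the eigenvalues. Suppose that $z$ is nonreal and $W\psi=w\psi$ with $w$ real and $\psi=(u,v)$. Then $\Im\psi^\dagger\sigma_3W\psi=0$, which forces $u=0$ and $Zv=0$. The first row then gives $bv=0$, so $v=0$. Thus there is no real eigenvalue, and the Herglotz property gives (\ref{eq:wsign}).

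For real $\lambda,t$ with $\lambda t>0$, the Hermitian form $(W(\lambda)+t)\sigma_3$ takes the values
\[
\lambda|u|^2+t(|u|^2-|c^\dagger u|^2)\ \text{ on }(u,-c^\dagger u),\qquad -v^\dagger Zv/\lambda-t|v|^2\ \text{ on }(0,v).
\]
It is definite, with opposite signs, on two $d$-dimensional subspaces, so it is nondegenerate. Hence the principal logarithms $\hat M_\pm=\pi^{-1}\Log(\pm W)$ are analytic in $\C\setminus(-\infty,0]$ and $\C\setminus[0,\infty)$, respectively. They are Lax matrices.

The formula $\Log X=\int_0^\infty[(1+t)^{-1}-(X+t)^{-1}]\,dt$ shows that $\hat M_+\sigma_3$ and $-\hat M_-\sigma_3$ are Herglotz. By (\ref{eq:wsign}), their sum is $2G$. So the measure of $\hat M_+\sigma_3$ is $2\rho_x$ on the negative axis, zero on the positive axis, and an atom at $0$ lying between $0$ and $2\rho_x(\{0\})$. This atom, multiplied by $\sigma_3$, solves (\ref{eq:lax}) at $z=0$. It therefore equals $\sum2\nu_jh_jh_j^\dagger$ for an orthonormal basis of zero modes and constants $\nu_j\in[0,1]$.

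With these fillings, the function $M_+\sigma_3$ of Sec.~\ref{sec:zero} has the same measure as $\hat M_+\sigma_3$. By (\ref{eq:Winf}), $\hat M_+$ also has the asymptotics (\ref{eq:Mzero}). Hence $M_+=\hat M_+$ is a Lax matrix, and Lemma~\ref{lem}(i) proves Theorem~\ref{th:ric}(a). \qed

\subsection{From the gap equation to the Riccati equations}

Under the assumptions of (b), the matrix (\ref{eq:W}) has poles only at $0$ and $\infty$. Appendix~\ref{app:res} shows that
\begin{equation}\label{eq:simple}
W=ze_++W_0+W_1/z,\qquad \sigma_3W_0\ \text{Hermitian},\qquad\sigma_3W_1\le0 .
\end{equation}
Put $b=\Delta/2$. The first equation of (\ref{eq:three}) gives the off-diagonal blocks of $W_0$ as in (\ref{eq:W01}). Expanding $WW^{-1}=1$ at $\infty$ with (\ref{eq:Winf}), we find $(W_0)_{22}=0$ and $(W_1)_{22}=1-b^\dagger b$. In particular $\|b\|\le1$.

By Theorem~\ref{th:main}, the contraction $\alpha=P_{21}P_{11}^{-1}$ is algebraic in $z$. So it has a limit, which we call $c(x)^\dagger$, as $z\to0$ in the closed upper half-plane. Passing to the limit in the differential equation (\ref{eq:alpha}), integrated over finite intervals, we obtain the equation for $c$.

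Let $\lambda\neq0$ be small and real, and let $\psi_\lambda=\binom1{\alpha(\lambda+i0)}$. The form $\sigma_3$ is nonnegative on the range of $\psi_\lambda$. For $\pm\lambda>0$ this range is invariant under $U=e^{\pi M_\pm(\lambda)/2}$, and $\sigma_3W=\pm U^\dagger\sigma_3U$. Hence $\lambda\,\psi_\lambda^\dagger\sigma_3W\psi_\lambda\ge0$, that is,
\[
\lambda\bigl(\lambda+\psi_\lambda^\dagger\sigma_3W_0\psi_\lambda\bigr)\ge-\psi_\lambda^\dagger\sigma_3W_1\psi_\lambda\ge0 .
\]
Letting $\lambda\to0$ from both sides, we get $W_1\psi_0=0$ and $\psi_0^\dagger\sigma_3W_0\psi_0=0$, where $\psi_0=\binom1{c^\dagger}$. These two relations determine the remaining blocks, which are those of (\ref{eq:W01}). The upper right block of the second equation of (\ref{eq:three}) is then the equation for $b$. \qed

\section{One-component system and the NLS equation}\label{sec:nls}

Let $d=1$ and $T>0$, with no exceptional levels, and put $T_c=e^\gamma m/\pi$, where $\gamma$ is Euler's constant. For a solution of the stationary NLS equation
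\begin{equation}\label{eq:nls}
\Delta''+2ia_1\Delta'=2|\Delta|^2\Delta+4a_0\Delta,\qquad a_0,a_1\in\R,
\end{equation}
the following matrix solves (\ref{eq:lax}):
\begin{equation}\label{eq:Q}
Q=\begin{pmatrix}z^2+a_1z+a_0+\frac12|\Delta|^2&-(z+a_1)\Delta+\frac i2\Delta'\\[2pt](z+a_1)\bar\Delta+\frac i2\bar\Delta'&-z^2-a_1z-a_0-\frac12|\Delta|^2\end{pmatrix}.
\end{equation}
If $\Delta$ is bounded, so is $Q$. Then $Q=r(z)g$, where $r^2=-\det Q$ is a quartic polynomial independent of $x$, and $r\sim z^2$ in $\C_+$. Put $r_n=-r(i\omega_n)$ for $n\ge0$.

\begin{theorem}\label{th:nls}
The bounded self-consistent potentials are exactly the following:
\begin{enumerate}
\item[(a)] $\Delta=0$;
\item[(b)] the plane waves $\Delta_0e^{2ikx}$, $\Delta_0\ne0$, with
\[
2\pi T\sum_{n\ge0}\Bigl[\Re\frac1{\sqrt{(\omega_n+ik)^2+|\Delta_0|^2}}-\frac1{\omega_n}\Bigr]=\log\frac T{T_c};
\]
\item[(c)] the other bounded solutions of (\ref{eq:nls}) for which
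\[
\sum_{n\ge0}\Im\frac1{r_n}=0,\qquad 2\pi T\sum_{n\ge0}\Bigl[\Re\frac{\omega_n}{r_n}-\frac1{\omega_n}\Bigr]=\log\frac T{T_c}.
\]
\end{enumerate}
\end{theorem}

The bounded solutions of (\ref{eq:nls}) are the twisted kink crystal and its degenerations, and consistency conditions for them were derived in Refs.~\cite{BD,BDT}. The new assertion is that there are no other solutions.

\begin{proof}
Let $\Delta$ be self-consistent. The matrix $M$ is traceless and commutes with $g$, so $M=y(z)g$ off the real axis. By (\ref{eq:count}) with $p=q=1$, the meromorphic function $y^2=D/4$ has at most four real zeros, counted with multiplicity. Their number is even, say $2j$, because $y^2>0$ at both ends of $\R$.

Let $\tilde r^2$ be the monic polynomial with these zeros, with $\tilde r\sim\pm z^j$ in $\C_\pm$. The function $(y/\tilde r)^2$ is analytic and positive on $\R$. Both boundary values of $y/\tilde r$ are positive for large $\lambda$, so $y/\tilde r$ is analytic and nonzero near $\R$. Hence
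\[
Q=z^{2-j}\,\tilde r\,g=z^{2-j}(\tilde r/y)M
\]
is entire. By Step (I), $Q=z^2\sigma_3+O(z)$, so it is a quadratic polynomial. It is a traceless Lax matrix, and $\sigma_3Q$ is Hermitian on $\R$. Comparing the coefficients of $z^2$, $z$ and $1$ in (\ref{eq:lax}) gives (\ref{eq:Q}) and (\ref{eq:nls}).

It remains to decide which bounded solutions of (\ref{eq:nls}) are self-consistent. Suppose first that $\Delta$ and $\Delta'$ are linearly independent. Then $Q$ does not vanish identically for any $z$, so $r$ has no nonreal zero. We have
\[
G_{12}=\frac{i}{2r}\Bigl[(z+a_1)\Delta-\frac i2\Delta'\Bigr],\qquad r(\bar z)=-\overline{r(z)}.
\]
Since $y_0(0)=\pi^{-1}\log(T/T_c)$, Eq.~(\ref{eq:gap}) becomes
\[
\Bigl(a_1\Delta-\frac i2\Delta'\Bigr)2\pi T\sum_{n\ge0}\Im\frac1{r_n}+\Delta\Bigl(2\pi T\sum_{n\ge0}\Bigl[\Re\frac{\omega_n}{r_n}-\frac1{\omega_n}\Bigr]-\log\frac T{T_c}\Bigr)=0,
\]
which is (c). Otherwise $\Delta$ is zero or a plane wave. Then $G_{12}(x,i\omega)=\Delta/(2\sqrt{(\omega+ik)^2+|\Delta_0|^2})$, which gives (a) and (b).
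\end{proof}

\section{Summary and perspective}\label{sec:sum}

We have shown that boundedness and self-consistency alone force a static matrix BdG potential to be reflectionless and finite-gap, at any temperature and with finitely many arbitrarily filled bound states. The Green function has at most $2d(d+1)$ branch points. For one component in thermal equilibrium, Theorems~\ref{th:ric} and \ref{th:nls} list all bounded solutions at every temperature. For general $d$, Theorem~\ref{th:ric} lists all Fermi-sea solutions without zero modes.

Some questions remain for $d\ge2$. We have proved that the bound is attained only at $T=0$, and for $T>0$ we have no explicit counterpart of (\ref{eq:ric}). Solutions with zero modes are covered by Theorem~\ref{th:main}, but not by the converse part of Theorem~\ref{th:ric}. The time-dependent problem with finite reflection raised in Ref.~\cite{T} is not treated here.

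\appendix

\section{Sign of the residue at the Fermi level}\label{app:res}

We prove (\ref{eq:simple}). It suffices to show that $W\sigma_3$ has at most a simple pole at $0$, with residue $\le0$.

\emph{No zero mode.} Let $R=-\sigma_3(W-1)^{-1}$. This function is rational and Hermitian on $\R$. By (\ref{eq:Winf}), the lower right block of $W$ is $O(1/z)$, so $R$ is bounded at $\infty$. By (\ref{eq:wsign}), it has no nonreal pole. Near the negative axis, the eigenvalues of $M_-$ satisfy $|\Im y|\le1$, and the open mapping theorem makes this strict. So $W=-e^{\pi M_-}$ has no positive eigenvalue there, and $R$ has no negative pole.

On $\C\setminus(-\infty,0]$, write
\begin{equation}\label{eq:R}
R=-\frac1\pi(M_+\sigma_3)^{-1}-\sigma_3\chi(M_+),\qquad\chi(y)=\frac1{e^{\pi y}-1}-\frac1{\pi y}.
\end{equation}
The function $\chi$ is analytic for $|\Im y|<2$ and bounded for $|\Im y|\le1$. The first term of (\ref{eq:R}) is Herglotz, and the second is analytic. So the positive poles of $R$ are simple, with residues $\le0$. The same holds at $0$ once we show that
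\begin{equation}\label{eq:small}
\|\chi(M_+(x,i\omega))\|=o(1/\omega)\qquad(\omega\downarrow0).
\end{equation}

For $z\in\C_+$, consider the inner product defined by
\[
\Gamma=P^\dagger\sigma_3P-(1-P)^\dagger\sigma_3(1-P)=2\sigma_3(\Im G)\sigma_3>0 .
\]
In it, $E_s$ and $E_u$ are orthogonal. Since $0\le\Im(M_+\sigma_3)\le2\Im G$, the numerical range of $M_+$ in this inner product lies in $|\Im y|\le1$. The Crouzeix-Palencia theorem \cite{CP} states that $\|\chi(X)\|\le(1+\sqrt2)\max|\chi|$, with the maximum taken over the numerical range of $X$, whenever $\chi$ is analytic near that range. So $\chi(M_+)$ is bounded in the $\Gamma$-norm, and its Euclidean norm is at most $C(\|\Gamma\|\,\|\Gamma^{-1}\|)^{1/2}$. Since $\rho_x$ has no atom at $0$, we have $\|\Gamma(i\omega)\|=o(1/\omega)$. The formula for $\Im G$ also gives $\Gamma(i\omega)\ge\omega\Gamma(i)$ for $\omega\le1$. This proves (\ref{eq:small}).

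Hence $R$ is Herglotz, and so is $-R^{-1}=W\sigma_3-\sigma_3$. The claim follows.

\emph{A zero mode, with $d=1$.} Bound states satisfy $h^\dagger\sigma_3h=0$, so $\tr M_+=0$ and $\det W=1$. Let $w$ be the eigenvalue of $W$ on $E_s$. By (\ref{eq:wbound}) and (\ref{eq:Winf}), $w+w^{-1}=z+t_0+t_1/z$ with $t_0,t_1$ real, and
\[
W\sigma_3=\tfrac12(w+w^{-1})\sigma_3-i(w-w^{-1})G .
\]
The zero mode means that $G$ has a simple pole at $0$ with a nonzero Hermitian residue. If $t_1\ne0$ or $|t_0|>2$, then $G$ is anti-Hermitian on the real axis near $0$, which is impossible. If $t_1=0$ and $|t_0|=2$, then $G$ contains only half-integer powers of $z$, which is also impossible. So $w(0)=e^{i\theta}$ with $0<\theta<\pi$. The pole of $W\sigma_3$ is then simple, with residue $2\sin\theta\operatorname{Res}_0G\le0$.

\section{Optimality of the bound}\label{app:sharp}

We prove Theorem~\ref{th:main}(c). Take $m=2$, and apply Theorem~\ref{th:ric}(a) with $b(0)\pm c(0)$ equal to $\varepsilon u$ and $\varepsilon v$, respectively. Here $u,v$ are $d\times d$ matrices, each with distinct nonzero singular values, and $\varepsilon>0$ is small. We find the branch points of the eigenvalues of (\ref{eq:Wbc}) at $x=0$.

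Near $z=1$, put $z=1+\varepsilon t$. Then
\[
\frac{W-1}\varepsilon\to\begin{pmatrix}t&-v\\v^\dagger&-t\end{pmatrix},
\]
whose eigenvalues are $\pm\sqrt{t^2-s_j^2}$, with $s_j$ the singular values of $v$. This gives $2d$ simple branch points. Near $z=-1$, the matrix $u$ gives $2d$ more.

On compact sets avoiding $0$ and $\pm1$, second-order perturbation theory makes $W$ similar to a direct sum of the two blocks
\[
z+\frac{\varepsilon^2z}{2(z+1)}\bigl(uu^\dagger-\zeta vv^\dagger\bigr)+O(\varepsilon^3),\qquad
\frac1z-\frac{\varepsilon^2}{2z(z+1)}\bigl(u^\dagger u-\zeta v^\dagger v\bigr)+O(\varepsilon^3),
\]
where $\zeta=(z+1)/(z-1)$. Every smooth plane curve has a linear determinantal representation \cite{Bea}. So for generic matrices $X,Y$, the eigenvalues of $X-\zeta Y$ form a smooth connected curve of degree $d$, with $d(d-1)$ distinct simple branch points in the $\zeta$-plane. Pairs of positive definite matrices are Zariski dense, so this holds for both pencils when $u,v$ are generic. These branch points are nonreal, because the pencils are Hermitian for real $\zeta$.

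The two sets of branch points can be made disjoint. Replacing $v$ by $vU$, with $U$ unitary, leaves the first pencil unchanged. For some $U$ the second pencil is diagonal in a fixed basis, and its discriminant has only real zeros. By analyticity, for generic $U$ it does not vanish at the branch points of the first pencil.

All the points found are simple zeros of local discriminants, so they persist for small $\varepsilon$. We obtain $4d+2d(d-1)=2d(d+1)$ distinct simple branch points, and by Sec.~\ref{sec:zero} there are no others. The sheets within each block are connected, and the branch points near $\pm1$ join the two blocks. The monodromy group is thus transitive and generated by transpositions, so it is the full symmetric group on the $2d$ sheets. Now $P$ is a sum of $d$ of the $2d$ projections $\Pi_a$. For each branch point, some continuation of $P$ contains exactly one of the two projections exchanged there. Hence all $2d(d+1)$ points are branch points of $G$.

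\end{document}
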